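# A HALF-QUANTUM THRESHOLD FOR DEGENERACIES INDUCED BY FLUXONS OF ARBITRARY FLUX

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which sets of magnetic fluxons can make the ground state of a charge in a planar trap degenerate. The answer does not depend on the trap. With each flux reduced modulo the flux unit, a degeneracy occurs for some placement if and only if the fluxes of one sign add up to at least half a unit. The proof combines an inequality along the streamlines of the current with a count of Chern numbers. The same count forces crossings of excited levels.

&nbsp;

A charge taken around a line carrying $\alpha$ flux units acquires the Aharonov-Bohm phase $2\pi\alpha$ [1]. If the charge occupies an extended bound state and the fluxon passes slowly through it, the state readjusts and a Berry phase [2] is added. Aharonov, Coleman, Goldhaber, Nussinov, Popescu, Reznik, Rohrlich and Vaidman [3] showed that for a semifluxon, $\alpha=\frac12$, the total phase is $0$ or $\pi$. They deduced that the cloud contains a point at which the semifluxon makes the level degenerate, and they extended this to $N$ semifluxons. Their argument rests on time reversal symmetry. For other fluxes they noted that a degeneracy imposes three conditions, while a fluxon has only two coordinates. Two fluxons, however, have four. When can several fluxons produce a degeneracy, and when must they?

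The later existence results known to us also concern half-integer flux. Berry and Popescu [4] treated every level of a billiard and counted the semifluxons needed for higher degeneracies. A rigorous existence proof for one semifluxon follows from work on extrema of the eigenvalues [5,6]. Ground state multiplicities at half-integer flux are studied in [7,8]. For other fluxes the closest results point the opposite way. Helffer, M. and T. Hoffmann-Ostenhof and Owen [9] proved that a *single* fluxon whose flux is not a half-integer leaves the ground state nondegenerate. Abatangelo and Nys [10] gave conditions under which a semifluxon degeneracy is isolated when position and flux both vary.

Here we settle the ground state problem for any number of fluxons with any real fluxes. Reduce each flux modulo $1$ to $\alpha_j\in(-\frac12,\frac12]$, and set

$$
F=\max\Big(\sum_{\alpha_j>0}\alpha_j,\ \sum_{\alpha_j<0}|\alpha_j|\Big). \tag{1}
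$$

**Theorem.** *In every planar trap of the kind specified below:*

*(a) If fluxons are allowed to coincide, the ground state is degenerate for some placement if and only if $F\ge\frac12$.*

*(b) The ground state is degenerate for some placement at distinct points if and only if $F>\frac12$ or some $\alpha_j=\frac12$.*

Thus two fluxons of flux $\frac13$ can be placed so as to produce a degeneracy in every trap, while three of flux $\frac17$ never can. The degeneracy point of [3] is the threshold case. Above threshold we shall find that the shape of the arrangement can be prescribed and that the fluxons need not be thin.

Let the charge be confined by hard walls to a bounded, simply connected plane region $\mathcal S$ with Lipschitz boundary, in a bounded real potential $V$. We put $\hbar=2m=1$ and allow a flux distribution $\mu=b(x)\,d^2x+\sum_j\alpha_j\delta_{a_j}$, with $b$ bounded and of compact support. The points $a_j$ may lie anywhere in the plane. The Hamiltonian is

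$$
H=-D^2+V,\qquad D=\nabla-iA,\qquad A(x)=\int\frac{(x-y)^\perp}{|x-y|^2}\,d\mu(y), \tag{2}
$$

where $(x_1,x_2)^\perp=(-x_2,x_1)$, so that $\operatorname{curl}A=2\pi\mu$ and $\operatorname{div}A=0$. As usual, $H$ is defined by closing the form $q(g)=\int(|Dg|^2+V|g|^2)$ on smooth functions of compact support in $\mathcal S'=\mathcal S\setminus\{a_j\}$. Its levels are $E_1\le E_2\le\cdots$. Eigenfunctions lie in $W^{2,p}_{\rm loc}(\mathcal S')$ for all finite $p$, so they are $C^1$ in $\mathcal S'$, and they obey unique continuation.

Flux outside $\mathcal S$ can be gauged away, because $\mathcal S$ is simply connected. Adding one unit to a fluxon at $a$ conjugates $H$ by $U_a=(x-a)/|x-a|$, where $x$ and $a$ are read as complex numbers. The resolvent of $H$ varies continuously in norm when fluxons move, merge, change strength or recede to infinity, and when an extended flux shrinks to a point [11].

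We first show that too little flux produces no degeneracy. Let $\phi$ be the larger of the total positive flux and the magnitude of the total negative flux inside $\mathcal S$.

**(I)** *If $\phi<\frac12$, the ground state is nondegenerate and has no zero in $\mathcal S'$. If $\phi=\frac12$ and $b=0$, it can be degenerate only if $\mathcal S$ contains a point flux $\pm\frac12$.*

Both assertions will follow from one inequality. For $\phi\le\frac12$ there is a ground state $u$ such that, for every $g$ in the form domain,

$$
q(g)-E_1\|g\|^2\ \ge\ (1-2\phi)\int_{u\ne0}|u|^2|\nabla f|^2+2\phi\int_{j\ne0}|u|^2\,|\hat n\cdot\nabla f|^2 . \tag{3}
$$

Here $f=g/u$, the current is $j=\operatorname{Im}(\bar uDu)$, and $\hat n=j^\perp/|j|$ is the normal to its streamlines.

We prove (3) first in a smooth model. Replace $\mathcal S$ by a disk $G$, take $A$ and $V$ smooth on $\bar G$, and let the normal component of $Du$ vanish on $\partial G$. Assume that every simple closed curve encloses flux of magnitude at most $\phi<\frac12$.

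Suppose that an eigenfunction $u$, of energy $E$, has no zero on $\bar G$. Let $f$ be smooth. Expanding $|D(fu)|^2$ and subtracting the real part of the eigenvalue equation tested against $|f|^2u$, we obtain the factorization identity [12]

$$
q(fu)-E\|fu\|^2=\int_G\Big(|u|^2|\nabla f|^2+2\,j\cdot\operatorname{Im}(\bar f\,\nabla f)\Big). \tag{4}
$$

Testing against $hu$ with $h$ real, and taking the imaginary part, gives $\int j\cdot\nabla h=0$. Hence $j=\nabla^\perp\psi$ for a smooth $\psi$ vanishing on $\partial G$. By Sard's theorem, almost every level set of $\psi$ is a finite union of smooth simple closed curves, along which $j$ is tangent and nonzero.

Orient one such streamline along $j$, with arc length $s$, and introduce a new parameter by $d\tau=|j|\,|u|^{-2}ds$. Since $u$ has no zero on the disk, $u=|u|e^{i\theta}$ with $\theta$ single-valued, and $j=|u|^2(\nabla\theta-A)$. The period of $\tau$ is therefore

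$$
\ell=\oint(\nabla\theta-A)\cdot dx=-\oint A\cdot dx\ \le\ 2\pi\phi .
$$

Expand $f$ in the modes $e^{2\pi ik\tau/\ell}$ and use $|k|\le k^2$ for integer $k$. This gives Wirtinger's inequality in the form

$$
\Big|\oint\operatorname{Im}(\bar f\,\partial_sf)\,ds\Big|\le\frac{\ell}{2\pi}\oint|\partial_\tau f|^2d\tau\le\phi\oint|u|^2|\partial_sf|^2\,\frac{ds}{|j|}. \tag{5}
$$

Now integrate over the values of $\psi$. Since $|\nabla\psi|=|j|$, the coarea formula yields

$$
\Big|\int_G j\cdot\operatorname{Im}(\bar f\,\nabla f)\Big|\le\phi\int_{j\ne0}|u|^2\big(|\nabla f|^2-|\hat n\cdot\nabla f|^2\big).
$$

With (4), this is (3) with $E$ in place of $E_1$. The right side of (3) is positive unless $f$ is constant. So an eigenfunction without zeros is the ground state, and that state is nondegenerate.

To see that such an eigenfunction exists, replace $A$ by $\sigma A$ with $0\le\sigma\le1$. Let $I$ be the set of $\sigma$ for which some ground state has no zero on $\bar G$. It contains $0$, by the positivity of the ordinary ground state and Hopf's lemma. If $\sigma_n\to\sigma$, elliptic estimates show that normalized ground states $u_n$ have a subsequence converging in $C^1(\bar G)$ to a ground state $u$ for $\sigma$.

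If $\sigma\in I$, nondegeneracy implies that this limit has no zero. Then neither do the late terms of the subsequence, and it follows that $I$ is open.

If all $\sigma_n\in I$, choose the $u_n$ without zeros. Then (3) with $g=1$ bounds $\int|\nabla u_n|^2/|u_n|^2$ uniformly. By Fatou's lemma $\int_{u\ne0}|\nabla u|^2/|u|^2$ is finite, which in two dimensions forbids a zero [13]. Thus $I$ is closed as well. Hence $1\in I$, and (3) holds in the smooth model.

We return to the actual trap, with $\phi\le\frac12$, and gauge away the flux outside $\mathcal S$. Choose a disk $G\supset\bar{\mathcal S}$, and approximate the trap by smooth models as follows. For the flux, mollify $\mu$ on the scale $1/n$ and multiply it by $1-1/n$. Every simple closed curve then encloses flux of magnitude at most $(1-1/n)\phi<\frac12$. For the potential take $V_n+nw$. Here the $V_n$ are smooth, uniformly bounded and converge to $V$ almost everywhere in $\mathcal S$, and $w\ge0$ is smooth and vanishes exactly on $\bar{\mathcal S}$.

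By [11], the ground energies converge to $E_1$, and a subsequence of the normalized ground states converges in $L^2$ to a ground state $u$ of (2). Interior $W^{2,p}$ estimates make the convergence $C^1$ on compact subsets of $\mathcal S'$. For $g\in C_c^\infty(\mathcal S')$ the left side of (3) converges, and Fatou's lemma applies to the right side. A second use of Fatou's lemma extends (3) to the whole form domain.

Now let $\phi<\frac12$. Taking $g=1$ on a closed disk in $\mathcal S'$, we learn from (3) and [13] that on this disk $u$ either vanishes identically or has no zero. As $\mathcal S'$ is connected, $u$ has no zero in it. If $g$ is any ground state, (3) gives $\nabla(g/u)=0$. This proves the first half of (I).

For the second half, let $\phi=\frac12$ and $b=0$, and suppose that $g$ is a ground state independent of $u$. Choose a small disk in $\mathcal S'$ on which $u\neq0$, gauge $A$ away there, and write $u=|u|e^{i\theta}$. We claim that some ground state $v$ coincides with $\bar u$ on an open set in this gauge.

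If $j=|u|^2\nabla\theta$ vanishes throughout the disk, a multiple of $u$ will do. Otherwise shrink the disk so that $j\ne0$. Then (3) gives $\hat n\cdot\nabla f=0$, so $\nabla f=\kappa\nabla\theta$ with $\kappa\in W^{1,p}_{\rm loc}$. Taking the curl shows that $\nabla\kappa$ is parallel to $\nabla\theta$. Since $u$ and $fu$ solve the same equation, and $\operatorname{div}j=0$,

$$
0=\operatorname{div}(|u|^2\nabla f)+2i\,j\cdot\nabla f=j\cdot(\nabla\kappa+2i\kappa\nabla\theta).
$$

The vector in parentheses is both parallel and orthogonal to the real vector $j$, so it vanishes. Hence $f=c_0+c_1e^{-2i\theta}$, that is, $g=c_0u+c_1\bar u$ on the disk. Unique continuation rules out $c_1=0$, and $v=(g-c_0u)/c_1$ proves the claim.

Extend the local gauge to the universal cover of $\mathcal S'$. There $u$, $v$ and $\bar u$ all solve the real equation $(-\nabla^2+V-E_1)u=0$, so $v=\bar u$ everywhere. A circuit of a point flux $\alpha$ multiplies $u$ and $v$ by $e^{-2\pi i\alpha}$, and $\bar u$ by $e^{2\pi i\alpha}$. Thus $2\alpha$ is an integer for every point flux in $\mathcal S$. Since $\phi=\frac12$, at least one of them is $\pm\frac12$, and (I) is proved.

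We turn to the topology, beginning with one fluxon of arbitrary flux $\beta$. As its position $a$ goes to infinity, $H$ tends to the Hamiltonian without flux, so we may let $a$ range over the sphere $S^2=\mathbb C\cup\{\infty\}$. Suppose that $E_k<E_{k+1}$ for all $a$. The lowest $k$ states then form a vector bundle over $S^2$, whose Chern number we call $C_k(\beta)$. This is the integer that measures the total flux of Berry's curvature, and it cannot change under a deformation that keeps the gap open [14].

If the gap is open for $\beta$, it is also open for $-\beta$ and $\beta+1$, and

$$
C_k(-\beta)=-C_k(\beta),\qquad C_k(\beta+1)=C_k(\beta)+k. \tag{6}
$$

The first relation follows by complex conjugation. For the second, note that $U_a$ identifies the bundles for $\beta$ and $\beta+1$ over finite $a$. Over $S^2\setminus\{0\}$ they are identified by $(1-x/a)/|1-x/a|$, which equals $1$ at $a=\infty$. Both families of unitary operators are strongly continuous in $a$. They differ by the scalar $-a/|a|$, which winds once around the equator. So the two bundles differ by a tensor product with a line bundle of degree one, for a suitable orientation of $S^2$. This adds $k$ to the Chern number.

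When $2\beta$ is an integer, (6) gives $C_k(\beta)=-C_k(\beta)+2k\beta$. Therefore

$$
C_k(\beta)=k\beta\qquad(2\beta\in\mathbb Z,\ \text{gap open}). \tag{7}
$$

For a semifluxon and odd $k$ this is impossible, so the gap closes somewhere. This recovers the degeneracies of [3,4].

For $|\beta|<\frac12$, on the other hand, (I) keeps the lowest gap open while the flux is turned off, so $C_1(\beta)=0$. By (6),

$$
C_1(\beta)=[\beta]\qquad(\beta\notin\mathbb Z+\tfrac12), \tag{8}
$$

where $[\beta]$ is the integer nearest to $\beta$. The Berry curvature thus counts the flux rounded to a whole number of units.

Rounding is not additive, and this is what forces degeneracies. Take two fluxons with $0<\alpha_1,\alpha_2<\frac12$ and $\alpha_1+\alpha_2>\frac12$. Their positions range over $S^2\times S^2$. The diagonal sphere, on which they move together, is homologous to the sum of the two spheres on which one moves while the other stays at infinity. If the ground state were nowhere degenerate, we would have

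$$
1=C_1(\alpha_1+\alpha_2)=C_1(\alpha_1)+C_1(\alpha_2)=0 .
$$

A degeneracy therefore exists. Both fluxons are then inside $\mathcal S$ and at different points, since otherwise the charge would see at most one fluxon, of flux other than $\frac12$.

The same mechanism works for any pattern of flux. For $t>0$, let $\mu_{a,t}$ be the image of $\mu$ under $y\mapsto a+ty$. This is the pattern translated and dilated, with its flux preserved. Let $\beta$ be the total flux of $\mu$, and put $\mu_{a,0}=\beta\delta_a$.

**(II)** *Suppose that $|\beta|>\frac12$ and that the point fluxes of $\mu$ sit at distinct points, each with magnitude less than $\frac12$. Then the ground state for $\mu_{a,t}$ is degenerate for some $a$ and some $t\ge0$. If $\beta\notin\mathbb Z+\frac12$, then necessarily $t>0$.*

If $\beta\in\mathbb Z+\frac12$, Eq. (7) supplies a degeneracy at $t=0$. Otherwise the ground state is nondegenerate at $t=0$, by (I) applied to the reduced flux. Assume that it is also nondegenerate for all $a$ and all $t>0$. Its Chern number over the sphere of positions $a$ is then independent of $t$, and by (8) it equals $[\beta]\ne0$.

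Now take $t$ so large that the point fluxes are farther apart than the diameter of $\mathcal S$. For every $a$, at most one of them lies in $\mathcal S$. The extended part contributes at most $\|b\|_\infty\operatorname{area}(\mathcal S)/t^2$ to $\phi$. Hence $\phi<\frac12$ for all $a$, once $t$ is large enough. By (I) the gap stays open as we multiply the whole pattern by a factor decreasing from $1$ to $0$. The Chern number is thus zero, and this contradiction proves (II).

Statement (II) applies even to a single smooth flux tube, whose position and width are the three parameters. For $N$ point fluxons satisfying its hypotheses, with $\beta\notin\mathbb Z+\frac12$, it also bounds the size of the set $\Sigma\subset\mathbb R^{2N}$ of degenerate placements. Placements that are not totally coincident, taken modulo translation and dilation, form a sphere of dimension $2N-3$. By (II), the projection of $\Sigma$ to this sphere contains every shape with distinct points. The projection is locally Lipschitz, so $\Sigma$ has Hausdorff dimension at least $2N-3$. This is the counterpart, without time reversal symmetry, of the $(2N-2)$-dimensional set in [3].

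We can now prove the Theorem. Fluxons that are not needed are left at distinct points outside $\mathcal S$.

- If $F<\frac12$, every placement has $\phi<\frac12$, and (I) excludes a degeneracy.
- If some $\alpha_j=\frac12$, that fluxon alone produces one, by (7).
- If $F=\frac12$ and no $\alpha_j$ equals $\frac12$, then (I) excludes a degeneracy at distinct points. Merging the fluxons of a sign that attains $F$ makes a semifluxon, which produces one.
- If $F>\frac12$ and no $\alpha_j$ equals $\frac12$, collect fluxons of a sign that attains $F$, one at a time, until their total first exceeds $\frac12$ in magnitude. That magnitude is less than $1$. Applying (II) to any arrangement of them at distinct points gives a degeneracy with $t>0$.

These cases establish (a) and (b).

The last question we take up is that of excited levels. Consider $N$ fluxons of the same flux $\alpha$, which are allowed to coincide.

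**(III)** *Let $k\alpha\notin\mathbb Z$. If $\alpha=p/r$ in lowest terms, then $E_k=E_{k+1}$ for some placement as soon as $N\ge r$, and as soon as $N\ge r/2$ when $r$ is even. If $\alpha$ is irrational, the same holds for all sufficiently large $N$.*

Suppose that $E_k<E_{k+1}$ for all placements. This includes placements with fluxons at infinity, since those are equivalent to fluxons outside $\mathcal S$. In $(S^2)^N$, the sphere on which $n$ fluxons move together, with the others at infinity, is homologous to the sum of $n$ one-fluxon spheres. Hence

$$
C_k(n\alpha)=n\,C_k(\alpha),\qquad 1\le n\le N. \tag{9}
$$

In the rational case choose $n=r$, or $n=r/2$ if $r$ is even. Then $2n\alpha$ is an integer, and (7) and (9) give $C_k(\alpha)=k\alpha$. But $C_k(\alpha)$ is an integer and $k\alpha$ is not.

In the irrational case we may assume that the gap is open without flux, or there is nothing to prove. By continuity and the compactness of $S^2$, there is a $\delta\in(0,1/k)$ such that the one-fluxon gap is open, and $C_k(\beta)=0$, for $|\beta|<\delta$. Choose integers $n>0$ and $m$ with

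$$
|n\alpha-m|<\delta,\qquad 1/n<\operatorname{dist}(k\alpha,\mathbb Z).
$$

For $N\ge n$, Eqs. (6) and (9) give $nC_k(\alpha)=km$. Thus $|C_k(\alpha)-k\alpha|<1/n$, which is again impossible for an integer. This proves (III). So a gap can survive the motion of arbitrarily many identical fluxons only if the number of levels below it, multiplied by the flux, is an integer [15].

We do not claim that the fluxon numbers in (III) are minimal, and for irrational flux our bound depends on the trap. For the ground state the threshold is exact. Its proof uses the fact that a closed streamline in a plane encircles each fluxon at most once, and we make no corresponding claim for general three-dimensional traps.

&nbsp;

**REFERENCES**

[1] Y. Aharonov and D. Bohm, *Phys. Rev.* **115**, 485 (1959).

[2] M. V. Berry, *Proc. R. Soc. London* **A392**, 45 (1984).

[3] Y. Aharonov, S. Coleman, A. S. Goldhaber, S. Nussinov, S. Popescu, B. Reznik, D. Rohrlich and L. Vaidman, *Phys. Rev. Lett.* **73**, 918 (1994); arXiv:hep-th/9312131.

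[4] M. V. Berry and S. Popescu, *J. Phys. A* **43**, 354005 (2010).

[5] V. Bonnaillie-Noël, B. Noris, M. Nys and S. Terracini, *Anal. PDE* **7**, 1365 (2014).

[6] L. Abatangelo and V. Felli, *Calc. Var. Partial Differential Equations* **54**, 3857 (2015).

[7] B. Helffer, M. Hoffmann-Ostenhof, T. Hoffmann-Ostenhof and M. P. Owen, *Commun. Math. Phys.* **202**, 629 (1999).

[8] C. H. Taubes and Y. Wu, arXiv:2108.05017.

[9] B. Helffer, M. Hoffmann-Ostenhof, T. Hoffmann-Ostenhof and M. P. Owen, in *Connectivity and Superconductivity*, edited by J. Berger and J. Rubinstein (Springer, 2000). See also the account in [10]. The nondegeneracy in (I) for one point fluxon is their result.

[10] L. Abatangelo and M. Nys, arXiv:1707.04416.

[11] Continuity of the eigenvalues in the fluxon positions is proved in [5] and by C. Léna, *J. Math. Phys.* **56**, 011502 (2015). We need slightly more, which follows by a standard compactness argument.

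Let $P$ be a finite set containing the point fluxes of $\mu$, and let $A_n\to A$ uniformly on compact subsets of $\bar G\setminus P$. This covers all the limits used in the text. Let $H_n$ be either the Hamiltonian (2) with vector potential $A_n$, or the smooth model on $G$ with $A_n$ and $V_n+nw$. Extend functions on $\mathcal S$ by zero. We claim that, for a large fixed $K$, the operators $R_n=(H_n+K)^{-1}$ converge in norm on $L^2(G)$ to $R=(H+K)^{-1}$.

Let $h_n\to h$ weakly, and put $g_n=R_nh_n$. The energies of the $g_n$ are bounded. By the diamagnetic inequality, $|g_n|$ is bounded in $H^1(G)$, hence in $L^4$, so no mass concentrates at $P$. Away from $P$, the $g_n$ themselves are bounded in $H^1$. A subsequence therefore converges in $L^2(G)$, and weakly in $H^1$ away from $P$, to a function $g$. This function has $Dg\in L^2$ and vanishes almost everywhere outside $\mathcal S$.

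Any such function is a limit in form norm of functions in $C_c^\infty(\mathcal S\setminus P)$. To see this, first replace it by $g\min(1,M/|g|)$, which converges as $M\to\infty$ because $|\nabla|g||\le|Dg|$. Next multiply by logarithmic cutoffs at $P$, whose gradients tend to zero in $L^2$. The resulting functions lie in $H^1_0(\mathcal S)$, since $\mathcal S$ is Lipschitz, and vanish near $P$, so they can be smoothed.

Thus $g$ belongs to the form domain, and $C_c^\infty(\mathcal S\setminus P)$ is a core. Passing to the limit in the equation for $g_n$, tested against this core, gives $g=Rh$. Hence $R_nh_n\to Rh$ in norm whenever $h_n\to h$ weakly. The same reasoning with a constant sequence of Hamiltonians shows that $R$ is compact. Together these facts imply $\|R_n-R\|\to0$. Eigenvalues and isolated spectral projections then converge as well.

[12] Factoring out a known state, and treating the current term by a stream function, are familiar devices in the theory of vortices. See L. Lassoued and P. Mironescu, *J. Anal. Math.* **77**, 1 (1999), and A. Aftalion, R. L. Jerrard and J. Royo-Letelier, *J. Funct. Anal.* **260**, 2387 (2011).

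[13] Let $u$ be $C^1$ on a closed disk and not identically zero, with $J=\int_{u\ne0}|\nabla u|^2/|u|^2$ finite. Suppose that $u(x_0)=0$, so that $|u(x)|\le L|x-x_0|$. Choose an arc in the disk, centered at $x_0$, of radius $\rho$ and angle $\omega>0$, on which $|u|\ge c>0$. By convexity, the sector joining it to $x_0$ lies in the disk.

The function $\log(|u|+\epsilon)$ has Dirichlet integral at most $J$. Along each ray of the sector it increases by at least $\log\frac{c}{(L+1)\epsilon}$ between the radii $\epsilon$ and $\rho$. For small $\epsilon$, the Cauchy-Schwarz inequality gives

$$
J\ \ge\ \omega\,\frac{\log^2\big(c/((L+1)\epsilon)\big)}{\log(\rho/\epsilon)} .
$$

The right side diverges as $\epsilon\to0$. So $u$ has no zero.

[14] B. Simon, *Phys. Rev. Lett.* **51**, 2167 (1983). The use of a closed surface in parameter space to detect a degeneracy goes back to A. J. Stone, *Proc. R. Soc. London* **A351**, 141 (1976). We use only the topological definition of the Chern number, which requires continuity of the spectral projection and no differentiability.

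[15] This resembles the commensurability condition that M. Oshikawa, *Phys. Rev. Lett.* **84**, 1535 (2000), obtained for gapped lattice systems by flux insertion.
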